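\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Maximal left ideals on classical Banach spaces]{Finitely-generated
maximal left ideals of operators on classical Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal left ideal of the algebra $\B(E)$ of operators on a Banach
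space $E$ is \emph{fixed} if it is the annihilator of a non-zero
vector. Dales, Kania, Kochanek, Koszmider and Laustsen asked when
every finitely-generated, maximal left ideal is fixed, and singled out
the separable $C(K)$-spaces as an important open case. We prove the
following.

(i) The answer is positive for every separable $C(K)$-space. Indeed,
the closed, finitely-generated left ideals of $\B(C[0,1])$ are exactly
the annihilators of closed subspaces.

(ii) It is positive for every space with an unconditional basis, and
for every separable, order-continuous Banach lattice with the bounded
approximation property. This follows from a splitting theorem: a
locally complemented copy of one such space in another is
complemented.

(iii) It is negative for a classical $C(K)$-space, the
$\ell_\infty$-sum of continuum many copies of $c_0$. For the
$\ell_\infty$-sum of $\aleph_1$ copies, it is independent of ZFC.
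\end{abstract}
\maketitle

\section{Introduction and statement of main results}
\noindent
Let $E$ be a non-zero, complex Banach space. Every closed subspace $N$
of $E$ determines a closed left ideal of the Banach algebra $\B(E)$ of
operators on $E$, namely
\[ \Ann(N)=\{S\in\B(E): N\subseteq\ker S\}. \]
If $N$ is one-dimensional, then $\Ann(N)$ is a maximal left ideal, and
one projection generates it. Dales, Kania, Kochanek, Koszmider and
Laustsen~\cite{dkkkl} call these maximal left ideals \emph{fixed}.
Most of their paper is devoted to the following problem, which is
their Question~(II).
\begin{itemize}
\item[(Q)] For which $E$ are the fixed ones the only
finitely-generated, maximal left ideals of $\B(E)$?
\end{itemize}
We say that (Q) has a \emph{positive answer} for such spaces $E$.
Generation is always meant in the algebraic sense. The problem grew
out of the work of Dales and \.{Z}elazko~\cite{dz} on finite
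generation of maximal left ideals in general Banach algebras.

By \cite[Theorem~1.4]{dkkkl}, the answer is positive when $E$ has a
basis and is complemented in its bidual, when $E$ is the dual of a
space with a basis, when $E$ is injective, and for some spaces that
admit few operators. Among the classical spaces that are not
complemented in their biduals, only $c_0(\Gamma)$ and its direct sums
with Hilbert spaces were settled. The main case left open
in~\cite{dkkkl} is that of $C(K)$ for a compact metric space $K$. On
the negative side, a counterexample is given
in~\cite[Theorem~1.5]{dkkkl}, and Kania and Laustsen~\cite{kl} later
found a separable one. Both are built from the space of Argyros and
Haydon~\cite{ah}.

Section~\ref{secCK} resolves the case of separable $C(K)$-spaces. In
fact we determine all the closed, finitely-generated left ideals,
maximal or not.

\begin{theorem}\label{thmCK}
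Let $E=C(K)$, where $K$ is a non-empty, compact metric space.
\begin{enumerate}
\item Each closed, finitely-generated left ideal of $\B(E)$ has the
form $\Ann(N)$ for a closed subspace $N$ of $E$. In particular,
{\normalfont(Q)} has a positive answer for $E$.
\item If $K$ is uncountable, then $N\mapsto\Ann(N)$ is an
order-reversing bijection from the closed subspaces of $E$ onto the
closed, finitely-generated left ideals of $\B(E)$, and each of these
left ideals is singly generated.
\end{enumerate}
\end{theorem}

Thus the familiar description of the left ideals of a matrix algebra
carries over to $C[0,1]$. Closedness is essential here, because
$\B(C[0,1])$ has a proper, singly-generated left ideal which contains
every compact operator \cite[Remark~6.6]{dkkkl}. Theorem~\ref{thmCK}
comes from the following result about extension of operators.

\begin{theorem}[Dichotomy for $C(K)$-valued operators]\label{thmDich}
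Let $Y$ be a closed subspace of a separable Banach space $X$, and let
$K$ be a non-empty, compact metric space. Then exactly one of the
following holds:
\begin{enumerate}
\item every operator from $Y$ to $C(K)$ extends to $X$;
\item the operators from $Y$ to $C(K)$ that extend to $X$ form a
non-closed subspace of $\B(Y,C(K))$.
\end{enumerate}
\end{theorem}

In Section~\ref{secSplit} we turn to spaces with unconditional
structure. Let $\mathfrak U$ be the class of Banach spaces that are
isomorphic to a complemented subspace either of a separable,
order-continuous Banach lattice or of a space with an unconditional
finite-dimensional decomposition. We regard each Banach space as a
subspace of its bidual.

\begin{theorem}[Splitting theorem]\label{thmSplit}
Let $X,Y\in\mathfrak U$ and $T\in\B(Y,X)$. If there is an operator
$R\colon X\to Y^{**}$ with $RTy=y$ for each $y\in Y$, then $T$ has a
left inverse in $\B(X,Y)$.
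\end{theorem}

In the terminology of Kalton~\cite{kalton84}, a locally complemented
copy of $Y$ in $X$ is complemented. The point is that $Y$ need not be
complemented in its bidual. For $Y=c_0$, the conclusion is a case of
Sobczyk's theorem.

\begin{theorem}\label{thmU}
Let $E\in\mathfrak U$ be non-zero and have the bounded approximation
property. Then no proper, closed, finitely-generated left ideal of
$\B(E)$ contains all the finite-rank operators. Consequently
{\normalfont(Q)} has a positive answer for $E$.
\end{theorem}

This covers every Banach space with an unconditional basis, such as
$c_0\oplus\ell_1$, $c_0(\ell_p)$, $\ell_p(c_0)$ and the Schreier
space. It also covers $L_p([0,1];c_0)$ for $1\le p<\infty$, and every
separable, rearrangement-invariant function space on $[0,1]$.

Section~\ref{secSums} shows that these theorems do not extend to all
$C(K)$-spaces or all Banach lattices. We write $\ell_\infty(\Gamma,Z)$
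for the space of bounded functions from a non-empty set $\Gamma$ to a
Banach space $Z$, $\mathfrak c$ for the cardinality of the continuum,
and $\mathfrak p$ for the pseudo-intersection number.

\begin{theorem}\label{thmSums}
\begin{enumerate}
\item Let $Z$ be a separable Banach space that contains a copy of
$c_0$, and suppose that $|\Gamma|\ge\mathfrak c$. Then
$\B(\ell_\infty(\Gamma,Z))$ has a singly-generated, maximal left ideal
which is not fixed.
\item Let $E$ be the $\ell_\infty$-sum of a non-empty family of fewer
than $\mathfrak p$ spaces, each of which is $c_0$ or $\C$. Then
{\normalfont(Q)} has a positive answer for $E$.
\end{enumerate}
\end{theorem}

The space $\ell_\infty(\Gamma,c_0)$ is isomorphic to $C(K)$, where $K$
is the Stone--\v{C}ech compactification of
$\Gamma\times(\N\cup\{\infty\})$. Moreover, $\mathfrak p$ is
uncountable, and it equals $\mathfrak c$ under Martin's Axiom
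(see~\cite{blass}). Comparing the Continuum Hypothesis with Martin's
Axiom plus $\mathfrak c>\aleph_1$, we obtain the last clause of the
following corollary.

\begin{corollary}
The answer to {\normalfont(Q)} is positive for $c_0\oplus\ell_\infty$
and $\ell_\infty(\N,c_0)$, and negative for the $C(K)$-space
$\ell_\infty(\mathfrak c,c_0)$. For $\ell_\infty(\aleph_1,c_0)$, it is
independent of {\normalfont ZFC}.
\end{corollary}

The case of $c_0\oplus\ell_\infty$ was raised in
\cite[Section~5]{dkkkl}. Our methods do not decide (Q) for
$C[0,\alpha]$ with $\alpha$ an uncountable ordinal, which is also
mentioned in~\cite{dkkkl}, nor for arbitrary separable Banach
lattices.
\smallskip

We close this introduction with the work on which our arguments draw.
The treatment of $C(K)$-valued extensions by weak$^*$-continuous
selections is due to Zippin~\cite{zippin}; see also~\cite{kalton07}.
Lemma~\ref{lemSel} is in the spirit of Brown's derived
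mappings~\cite{brown}. Lemma~\ref{lemCount} adapts Veech's
proof~\cite{veech} of Sobczyk's theorem; for vector-valued forms of
that theorem, see~\cite{jo,rosenthal}. The proof of
Theorem~\ref{thmSplit} uses two classical devices: averaging over
signs \cite[Proposition~1.c.8]{lt1}, and the argument behind
Pe{\l}czy\'nski's property~$(u)$ \cite[Section~1.c]{lt2}. Splitting
problems in the presence of lattice structure were studied, under
different hypotheses, by Casazza and Kalton~\cite{ck} and by
Johnson~\cite{johnson}. Finally, White~\cite{white} has classified the
weak$^*$-closed left ideals of $\B(E)$ for reflexive $E$ with the
approximation property, a result which Theorem~\ref{thmCK} parallels.

\section{Preliminaries}
\noindent
Operators are bounded and linear, and $\F(E)$ denotes the ideal of
finite-rank operators on $E$. An \emph{embedding} is an operator which
is bounded below. For $T\in\B(Y,X)$ and a Banach space $Z$, we put
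\[ \B(X,Z)T=\{RT:R\in\B(X,Z)\}\subseteq\B(Y,Z). \]
If a left ideal $\LL$ of $\B(E)$ is generated by $T_1,\dots,T_n$, then
\begin{equation}\label{eqColumn}
\LL=\B(E^n,E)T,\qquad\text{where}\quad Tx=(T_1x,\dots,T_nx).
\end{equation}
Here $E^n$ carries the maximum norm. Maximal left ideals are closed,
and by \cite[Theorem~1.1]{dkkkl} a maximal left ideal of $\B(E)$ is
non-fixed precisely when it contains $\F(E)$.

We shall use Sobczyk's theorem, which says that a copy of $c_0$ in a
separable space is complemented. We shall also use Milutin's theorem,
which says that the spaces $C(K)$, for $K$ uncountable, compact and
metric, are all isomorphic. Both can be found in~\cite{ak}.

The next two lemmas are variants of Corollary~4.5 and of the proof of
Theorem~5.8 in~\cite{dkkkl}.

\begin{lemma}\label{lemOpen}
Let $T\in\B(Y,X)$, and suppose that $\B(X,Z)T$ is closed for some
non-zero Banach space $Z$. Then $T$ has closed range, and there is
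$\lambda\ge1$ such that each $S\in\B(X,Z)T$ can be written as $RT$
with $\|R\|\le\lambda\|S\|$.
\end{lemma}

\begin{proof}
The open mapping theorem gives $\lambda$. Fix a non-zero $z\in Z$. A
functional $\varphi\in Y^*$ lies in $T^*(X^*)$ if and only if the
operator $y\mapsto\varphi(y)z$ lies in $\B(X,Z)T$. Hence $T^*$ has
closed range, and so does $T$.
\end{proof}

\begin{lemma}\label{lemLocal}
Suppose that the left ideal $\LL$ in \eqref{eqColumn} is closed and
contains $\F(E)$, and let $\lambda$ be as in Lemma~\ref{lemOpen}. Let
$P$ be a norm-one projection of $E$ onto a subspace $Z$ which has the
$C$-bounded approximation property. Then there is
$R\in\B(E^n,Z^{**})$ with $RT=P$ and $\|R\|\le\lambda C$.
\end{lemma}

\begin{proof}
Let $(A_\alpha)$ be a net in $\F(Z)$, bounded by $C$, which tends
strongly to $I_Z$. Since $A_\alpha P\in\LL$, we have
$A_\alpha P=R_\alpha T$ with $\|R_\alpha\|\le\lambda C$. Let $R$ be a
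cluster point of the net $(PR_\alpha)$ in $\B(E^n,Z^{**})$, for the
topology of pointwise weak$^*$ convergence.
\end{proof}

\section{Proofs of Theorems~\ref{thmCK} and~\ref{thmDich}}\label{secCK}
\noindent
We first show that the existence of a continuous selection can be
tested on countable sets. Let $\Phi$ be a map from a space $K$ to the
subsets of a space $B$. A \emph{selection over} $F\subseteq K$ is a
continuous map $g\colon F\to B$ with $g(t)\in\Phi(t)$ for each
$t\in F$. The map $\Phi$ is \emph{lower semicontinuous} if
$\{t:\Phi(t)\cap O\ne\emptyset\}$ is open for each open
$O\subseteq B$.

Michael's theorem~\cite{michael} gives a selection over $K$ whenever
$K$ is zero-dimensional, compact and metric, $B$ is a complete metric
space, and $\Phi$ is lower semicontinuous with non-empty, closed
values. The following lemma makes no semicontinuity assumption.

\begin{lemma}\label{lemSel}
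Let $K$ and $B$ be compact metric spaces, with $K$ zero-dimensional,
and let $\Phi$ map $K$ to the closed subsets of $B$. If $\Phi$ has a
selection over each countable, closed subset of $K$, then it has a
selection over $K$.
\end{lemma}

\begin{proof}
For $t\in K$ and a countable, closed set $F$ containing $t$, put
\[ \Psi_F(t)=\overline{\{g(t):g\text{ is a selection of $\Phi$ over }F\}},
\qquad \Psi(t)=\bigcap_F\Psi_F(t). \]
The sets $\Psi_F(t)$ are non-empty, compact subsets of $\Phi(t)$, and
they decrease as $F$ increases. Hence $\Psi(t)$ is a non-empty,
compact subset of $\Phi(t)$. Moreover,
\begin{equation}\label{eqLocal}
\Psi_{F\cap V}(t)=\Psi_F(t)\quad\text{for each clopen neighbourhood
$V$ of $t$},
\end{equation}
because a selection over $F\cap V$ can be combined with any selection
over $F\setminus V$.

By Michael's theorem, it suffices to prove that $\Psi$ is lower
semicontinuous. If it is not, then there are a convergent sequence
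$t_n\to t$, a point $b\in\Psi(t)$, and an open neighbourhood $O$ of
$b$ such that $\Psi(t_n)\cap\overline O=\emptyset$ for each $n$. By
compactness, there is a countable, closed set $F_n\ni t_n$ with
$\Psi_{F_n}(t_n)\cap\overline O=\emptyset$. By \eqref{eqLocal}, we may
take $F_n$ to have diameter less than $1/n$.

The set $F=\{t\}\cup\bigcup_nF_n$ is then countable and closed. Since
$b\in\Psi_F(t)$, some selection $g$ over $F$ satisfies $g(t)\in O$.
For large $n$, we obtain $g(t_n)\in O\cap\Psi_{F_n}(t_n)$, which is a
contradiction.
\end{proof}

Now let $T\colon Y\to X$ be an embedding, with $X$ separable. For a
compact space $F$, an operator $S\colon Y\to C(F)$ corresponds to the
weak$^*$-continuous map $f\colon t\mapsto S^*\delta_t$, and
$\|S\|=\|f\|_\infty$. The operator $S$ belongs to $\B(X,C(F))T$ if and
only if $f$ has a \emph{lift}, that is, a weak$^*$-continuous map
$g\colon F\to X^*$ with $T^*g=f$. Constant maps have lifts by the
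Hahn--Banach theorem.

\begin{lemma}\label{lemCount}
Let $F$ be a countable, compact metric space, and let $\lambda\ge1$.
Suppose that, for each non-empty, clopen set $V\subseteq F$, every
weak$^*$-continuous map $h\colon V\to Y^*$ that has a lift has one of
norm at most $\lambda\|h\|_\infty$. Then every weak$^*$-continuous map
$f\colon F\to Y^*$ has a lift.
\end{lemma}

\begin{proof}
We may suppose that $\|f\|_\infty\le1$. Call a point \emph{good} if
$f$ has a lift on a clopen neighbourhood of it. The good points form
an open set, which contains the isolated points. If a clopen set
consists of good points, then a finite clopen partition shows that $f$
has a lift on it. So it is enough to prove that all points are good.

Assume not. The remaining points form a non-empty, countable, compact
set, which has an isolated point $t_0$. Choose a strictly decreasing
base $(W_n)_{n\ge1}$ of clopen neighbourhoods of $t_0$ in $F$ such that
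all points of $W_1\setminus\{t_0\}$ are good, and put
$V_n=W_n\setminus W_{n+1}$. On $V_n$, the map $f-f(t_0)$ has a lift,
and hence a lift $g_n$ with $\|g_n\|_\infty\le2\lambda$.

Take a dense sequence $(x_j)$ in the unit ball of $X$. The norm
$|x^*|=\sum_j2^{-j}|x^*(x_j)|$ induces the weak$^*$ topology on
bounded subsets of $X^*$. Set
\[ M=\{x^*\in\ker T^*:\|x^*\|\le2\lambda\},\qquad
\eta_n=\sup_{t\in V_n}\ \min_{x^*\in M}|g_n(t)-x^*|. \]
If $t_n\in V_n$ for each $n$, then $T^*g_n(t_n)=f(t_n)-f(t_0)$ is
weak$^*$-null, so every weak$^*$ cluster point of $(g_n(t_n))$ lies in
$M$. By compactness, $\eta_n\to0$.

Partition $V_n$ into finitely many clopen sets on each of which the
$|\cdot|$-oscillation of $g_n$ is less than $1/n$. This yields a
locally constant map $h_n\colon V_n\to M$ with
$|g_n(t)-h_n(t)|\le\eta_n+1/n$ on $V_n$. Choose $x_0^*\in X^*$ with
$T^*x_0^*=f(t_0)$, and define
\[ g(t_0)=x_0^*,\qquad g(t)=x_0^*+g_n(t)-h_n(t)\quad(t\in V_n). \]
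Then $g$ is bounded and $|\cdot|$-continuous on $W_1$, and $T^*g=f$
there. Thus $t_0$ is good, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDich}]
Let $T\colon Y\to X$ be the inclusion, and suppose that $\B(X,C(K))T$
is closed. We must prove (i). The statement depends only on the
isomorphism class of $C(K)$. By Milutin's theorem, we may therefore
suppose that $K$ is countable or the Cantor set. In either case $K$ is
zero-dimensional, so each non-empty, closed set $F\subseteq K$ is the
range of a continuous retraction $r$.

Take $\lambda$ from Lemma~\ref{lemOpen}. If $h\colon F\to Y^*$ has a
lift, then so does $h\circ r$. The latter has a lift of norm at most
$\lambda\|h\|_\infty$, and its restriction to $F$ lifts $h$. Hence
Lemma~\ref{lemCount} applies to every countable, closed subset of $K$.

Now let $f\colon K\to Y^*$ be weak$^*$-continuous with
$\|f\|_\infty\le1$. Let $B$ be the closed ball of radius $\lambda$ in
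$X^*$, with the weak$^*$ topology, and put
\[ \Phi(t)=\{x^*\in B:T^*x^*=f(t)\}. \]
Over each countable, closed set, $f$ has a lift, and therefore one
with values in $B$. Lemma~\ref{lemSel} now gives a selection of $\Phi$
over $K$, which is a lift of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCK}]
(i). Let $\LL=\B(E^n,E)T$ be closed, let $N=\ker T$, and let
$Q\colon E\to E/N$ be the quotient map. By Lemma~\ref{lemOpen},
$T=\widetilde TQ$ for an embedding $\widetilde T\colon E/N\to E^n$.
The map $S\mapsto SQ$ is an isometry of $\B(E/N,E)$ onto $\Ann(N)$,
and it carries $\B(E^n,E)\widetilde T$ onto $\LL$. Thus
$\B(E^n,E)\widetilde T$ is closed, and Theorem~\ref{thmDich} gives
$\LL=\Ann(N)$.

If $\LL$ is maximal, then $N$ contains some $x\ne0$. Hence
$\LL\subseteq\Ann(\C x)$, and equality follows from maximality.

(ii). The map $N\mapsto\Ann(N)$ is injective by the Hahn--Banach
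theorem. It remains to show that $\Ann(N)$ is singly generated, and we
may suppose that $N\ne E$. Let $\Omega$ be the closed unit ball of
$(E/N)^*$ with the weak$^*$ topology, and let
$J\colon E/N\to C(\Omega)$ be the canonical isometry. For
$S\in\B(E/N,E)$ of norm at most one, the map
$f\colon t\mapsto S^*\delta_t$ takes $K$ continuously into $\Omega$.
So $S=RJ$, where $Rh=h\circ f$. By Milutin's theorem there is an
isomorphism $U\colon C(\Omega)\to E$, and then $UJQ$ generates
$\Ann(N)$.
\end{proof}

\section{Spaces with unconditional structure: the splitting theorem}
\label{secSplit}
\noindent
We begin by isolating the features of the class $\mathfrak U$ that the
proof requires. Call a separable Banach space $Y$ \emph{admissible} if
there is a closed subspace $\widehat Y$, with
$Y\subseteq\widehat Y\subseteq Y^{**}$, which has the following
properties.
\begin{itemize}
\item[(A1)] $\widehat Y$ is complemented in $Y^{**}$.
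\item[(A2)] $\widehat Y$ contains the weak$^*$ limit of every weakly
Cauchy sequence in $Y$.
\item[(A3)] For each separable subspace $W$ of $\widehat Y$, there is
an unconditional Schauder decomposition of $Y$, possibly with zero
summands, whose partial-sum projections $P_m$ satisfy
$P_m^{**}(W)\subseteq Y$ for each $m$, and $P_m^{**}y\to y$ weak$^*$
for each $y\in\widehat Y$.
\end{itemize}
The direct sum of two admissible spaces is clearly admissible. By (A3),
each element of $\widehat Y$ is the weak$^*$ limit of a sequence in
$Y$. Together with (A2), this shows that
\begin{equation}\label{eqHat}
A^{**}(\widehat Y)\subseteq\widehat X
\qquad(X,Y\text{ admissible},\ A\in\B(Y,X)).
\end{equation}

\begin{lemma}\label{lemAdm}
Separable, order-continuous Banach lattices are admissible, and so are
spaces with an unconditional finite-dimensional decomposition.
\end{lemma}

\begin{proof}
Let $Y$ be such a lattice. By \cite[Theorem~1.b.14]{lt2}, we may
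realize $Y$ as a K\"othe function space on a probability space, with
$L_\infty\subseteq Y\subseteq L_1$ and with $Y^*$ equal to the K\"othe
dual of $Y$. Let $\widehat Y$ consist of the functions $f\in L_1$ such
that $fg\in L_1$ for each $g\in Y^*$, acting on $Y^*$ by integration.
This is the band of order-continuous functionals on $Y^*$
(see \cite[Section~2.6]{mn}), so (A1) holds.

Let $(y_n)$ be weakly Cauchy in $Y$. For each $g\in Y^*$, the sequence
$(y_ng)$ is weakly Cauchy in $L_1$, and thus weakly convergent. Let
$f$ be its limit when $g=1$. For general $g$, the limit agrees with
$fg$ on each set where $g$ is bounded, so it equals $fg$. Hence
$f\in\widehat Y$ and $\int y_ng\to\int fg$, which proves (A2).

For (A3), take a dense sequence $(w_j)$ in $W$, and put
\[ w=\sum_j\frac{2^{-j}|w_j|}{1+\|w_j\|_{L_1}}. \]
Let $P_m$ be multiplication by the indicator function of $\{w\le m\}$.
By order continuity, these are the partial-sum projections of an
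unconditional Schauder decomposition. On $\widehat Y$, the operator
$P_m^{**}$ is the same multiplication, so $P_m^{**}y\to y$ weak$^*$ by
dominated convergence. Finally, $P_m^{**}w_j\in L_\infty\subseteq Y$
for each $j$, whence $P_m^{**}(W)\subseteq Y$.

Next, let $Y$ have an unconditional finite-dimensional decomposition,
with coordinate projections $\Delta_m$ and partial sums $P_m$. Then
$P_m^{**}(Y^{**})\subseteq Y$. By unconditionality, the formula
$\pi y=\text{weak}^*\text{-}\lim P_m^{**}y$ defines a bounded
projection on $Y^{**}$. Its range $\widehat Y$ satisfies (A1)
and~(A3).

For $g\in Y^*$, the map $y\mapsto(\langle\Delta_my,g\rangle)_m$ is an
operator from $Y$ to $\ell_1$. Let $(y_n)$ be weakly Cauchy with
weak$^*$ limit $y$. Its image converges weakly in $\ell_1$,
necessarily to $(\langle g,\Delta_m^{**}y\rangle)_m$. Summing the
coordinates gives $\langle g,y\rangle=\langle g,\pi y\rangle$. Thus
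$y=\pi y$, and (A2) holds.
\end{proof}

The idea of the next proof is to take a block-diagonal part $R_0$ of
$R$. It has values in $Y$, but it need not be a left inverse of $T$.
We can, however, arrange that $(R_0T)^{**}$ acts on the range of $R$
as the identity modulo $Y$. This is enough to correct $R_0$.

\begin{proof}[Proof of Theorem~\ref{thmSplit}]
By Lemma~\ref{lemAdm}, there are spaces $X_1$ and $Y_1$ such that
$X\oplus X_1$ and $Y\oplus Y_1$ are admissible. The operator
\[ Y\oplus Y_1\to(X\oplus X_1)\oplus(Y\oplus Y_1),\qquad
(y,y_1)\mapsto(Ty,0,0,y_1), \]
satisfies the hypothesis of the theorem, and a left inverse of it
yields one of $T$. We may therefore suppose that $X$ and $Y$ are
admissible. By (A1), we may also suppose that
$R(X)\subseteq\widehat Y$.
\smallskip

\emph{Step 1: matching two decompositions.} Let $(x_j)$ be dense in
$X$, and put $y_j=Rx_j$ and $f_j=T^{**}y_j$. Then $f_j\in\widehat X$
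by \eqref{eqHat}. Use (A3) to choose projections $(P_m)$ on $Y$ for
the subspace $R(X)$, and $(Q_m)$ on $X$ for the span of the $f_j$.

For each $j$, the sequences $(TP_m^{**}y_j)_m$ and $(Q_m^{**}f_j)_m$
lie in $X$, and both converge weak$^*$ to $f_j$. Their difference is
therefore weakly null in $X$. Apply Mazur's theorem in $X^n$ for
$n=1,2,\dots$ in turn. We obtain integers $0=m_0<m_1<\cdots$ and convex
combinations
\[ U_n=\sum_{m_{n-1}<m\le m_n}a_mP_m,\qquad
   V_n=\sum_{m_{n-1}<m\le m_n}a_mQ_m, \]
with the same coefficients, such that
\begin{equation}\label{eqMazur}
\|TU_n^{**}y_j-V_n^{**}f_j\|\le2^{-n}\qquad(j\le n).
\end{equation}
Set $m_{-1}=0$, $P_0=U_0=0$ and $V_0=0$, and define
\[ D_n=U_n-U_{n-1},\qquad C_n=P_{m_n}-P_{m_{n-2}},\qquad
   H_n=V_n-V_{n-1}. \]
Each of these operators acts on each summand of the relevant
decomposition as a scalar in $[0,1]$. On a fixed summand, at most two
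of the $C_n$ and at most two of the $H_n$ are non-zero. By
unconditionality, the operators $\sum_{n\le k}\varepsilon_nC_n$ and
$\sum_{n\le k}\varepsilon_nH_n$ are bounded uniformly in $k$ and the
signs $\varepsilon_n$. Note also that $C_nD_n=D_n$.
\smallskip

\emph{Step 2: the diagonal part of $R$.} Each operator $C_n^{**}RH_n$
maps $X$ into $Y$. The sum $\sum_{n\le k}C_n^{**}RH_n$ is the average,
over all choices of signs, of
\[ \Bigl(\sum_{n\le k}\varepsilon_nC_n\Bigr)^{**}R
   \Bigl(\sum_{n\le k}\varepsilon_nH_n\Bigr), \]
so these sums are uniformly bounded. They are eventually constant at
each point of the dense subspace $\bigcup_mQ_m(X)$. Hence
\[ R_0x=\sum_{n=1}^\infty C_n^{**}RH_nx \]
defines an operator $R_0\in\B(X,Y)$.

Fix $j$. By \eqref{eqMazur}, the series
\[ e_j=\sum_{n=1}^\infty C_n^{**}R\bigl(H_n^{**}f_j-TD_n^{**}y_j\bigr) \]
converges absolutely in $Y$. We claim that
\begin{equation}\label{eqKey}
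R_0^{**}f_j=y_j+e_j.
\end{equation}
Given $m$, choose $k$ so large that $P_mU_k=P_m$ and $P_mC_n=0$ for
$n>k$. Then $P_mR_0=\sum_{n\le k}P_mC_n^{**}RH_n$. We have
$H_n^{**}f_j\in X$ and $D_n^{**}y_j\in Y$, and $RT$ is the identity
on~$Y$. Therefore
\begin{align*}
P_m^{**}R_0^{**}f_j&=\sum_{n\le k}P_mC_n^{**}RH_n^{**}f_j\\
&=P_me_j+\sum_{n\le k}(P_mC_nD_n)^{**}y_j=P_m^{**}(e_j+y_j).
\end{align*}
Both sides of \eqref{eqKey} belong to $\widehat Y$ by \eqref{eqHat}.
So \eqref{eqKey} follows from (A3) on letting $m\to\infty$.
\smallskip

\emph{Step 3: the correction.} Define
\[ R_1=R_0+R-R_0^{**}T^{**}R\in\B(X,Y^{**}). \]
For $y\in Y$, we have $R_1Ty=R_0Ty+y-R_0Ty=y$. By \eqref{eqKey},
$R_1x_j=R_0x_j-e_j\in Y$ for each $j$, and hence $R_1(X)\subseteq Y$.
Thus $R_1$ is the required left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmU}]
Suppose that $\LL=\B(E^n,E)T$ is closed and contains $\F(E)$.
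Lemma~\ref{lemLocal}, applied with $P=I_E$, gives
$R\in\B(E^n,E^{**})$ such that $RT$ is the identity on $E$. Since
$E^n\in\mathfrak U$, Theorem~\ref{thmSplit} shows that $T$ has a left
inverse, and so $I_E\in\LL$. The last clause follows because a
non-fixed, maximal left ideal is closed and contains $\F(E)$.
\end{proof}

\begin{remark}
The hypothesis on $Y$ in Theorem~\ref{thmSplit} cannot be dropped: the
kernel of a quotient map of $\ell_1$ onto $L_1[0,1]$ is locally
complemented, but not complemented. Nor can order continuity be
omitted. Indeed, $C[0,1]$ contains an uncomplemented copy of itself
(see \cite[Remark~6.6]{dkkkl}), whereas every copy of a $C(K)$-space
is locally complemented.

Lindenstrauss~\cite{lind} proved that a closed subspace which is a
Lipschitz retract is locally complemented. Theorem~\ref{thmSplit} thus
has a non-linear consequence. If $X\in\mathfrak U$ and a closed
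subspace $Y\in\mathfrak U$ of $X$ is a Lipschitz retract of $X$, then
$Y$ is linearly complemented in $X$.
\end{remark}

\section{A classical space with a non-fixed, singly-generated,
maximal left ideal}\label{secSums}
\noindent
Let $E$ be the $\ell_\infty$-sum of a family
$(Z_\gamma)_{\gamma\in\Gamma}$ of Banach spaces. We write $\pi_\gamma$
and $\iota_\gamma$ for the coordinate projections and embeddings, and
$M_A$ for multiplication by the indicator function of
$A\subseteq\Gamma$. Both parts of Theorem~\ref{thmSums} depend on the
following description of operators from $E$ to $c_0$.

\begin{lemma}\label{lemPhillips}
Let $R\in\B(E,c_0)$.
\begin{enumerate}
\item Let $(y_j)$ be a sequence in $E$ such that the sums
$\sum_{j\in J}y_j$, for finite $J\subseteq\N$, are uniformly bounded.
If $\|y_j(\gamma)\|\to0$ for each $\gamma\in\Gamma$, then
$\|Ry_j\|\to0$.
\item There is a finite, positive, finitely additive measure $\nu$ on
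the power set of $\Gamma$ such that $\|RM_A\|\to0$ as $\nu(A)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $\varepsilon>0$, and put
$B_j=\{\gamma:\|y_j(\gamma)\|>\varepsilon\}$. Each $\gamma$ lies in
only finitely many of these sets. Hence the coordinatewise sum
$\sum_ja_jM_{B_j}y_j$ defines an operator from $\ell_\infty$ to $E$.
Every operator from $\ell_\infty$ to $c_0$ is weakly compact, by
Grothendieck's theorem, and therefore sends the unit vectors to a
norm-null sequence, by the Dunford--Pettis property. Thus
$RM_{B_j}y_j\to0$, and so $\limsup\|Ry_j\|\le\varepsilon\|R\|$.

(ii). The map $A\mapsto RM_A$ is a bounded, finitely additive vector
measure. By (i), applied to unit vectors supported in the $A_j$, we
have $\|RM_{A_j}\|\to0$ for each disjoint sequence $(A_j)$. Any vector
measure with these properties has a control measure $\nu$ as stated
\cite[Corollaries~I.1.18 and~I.5.3]{du}.
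\end{proof}

For a Banach space $Z$, consider the linear space
\[ \mathscr N=\{G\in\B(c_0,Z):G^{**}\one\in Z\}, \]
where $\one=(1,1,\dots)\in\ell_\infty=c_0^{**}$. The main step is to
show that operators in $\mathscr N$ cannot be assembled into a left
invertible one.

\begin{lemma}\label{lemNoInv}
Let $Z$ be separable, and let $(G_\gamma)_{\gamma\in\Gamma}$ be a
family in the closed unit ball of $\mathscr N$. Then the operator
$T\colon c_0\to\ell_\infty(\Gamma,Z)$ given by
$Tz=(G_\gamma z)_{\gamma\in\Gamma}$ has no left inverse.
\end{lemma}

\begin{proof}
Assume that $RT=I_{c_0}$, and take $\nu$ for $R$ as in
Lemma~\ref{lemPhillips}(ii). Let $\mu$ be the countably additive part
of $\nu$ (see~\cite{yh}), given by
\[ \mu(A)=\inf\Bigl\{\sum_{i=1}^\infty\nu(A_i):
   (A_i)_{i\in\N}\text{ is a partition of }A\Bigr\}. \]
This is a finite, countably additive measure on the power set of
$\Gamma$.

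Let $s_n\in c_0$ be the indicator function of $\{1,\dots,n\}$, and put
$w(\gamma)=G_\gamma^{**}\one\in Z$. The functions
$\gamma\mapsto G_\gamma s_n-w(\gamma)$ are uniformly bounded, and they
tend weakly to zero at each point. They are strongly measurable
because $Z$ is separable. Each functional on the Bochner space
$L_1(\mu;Z)$ is represented by a bounded, weak$^*$-measurable,
$Z^*$-valued function \cite[Section~1.5]{cm}. So these functions are
weakly null in $L_1(\mu;Z)$, by dominated convergence.

Mazur's theorem now gives integers $n_0<n_1<\cdots$ and convex
combinations $t_j$ of $\{s_n:n_{j-1}<n\le n_j\}$ such that
\[ \int_\Gamma\|G_\gamma t_j-w(\gamma)\|\,d\mu(\gamma)\le2^{-j}
\qquad(j\in\N). \]
Put $z_j=t_{j+1}-t_j$. There is a set $A$ with $\mu(A)=0$ such that
$\|G_\gamma z_j\|\to0$ for each $\gamma\notin A$. The vectors $z_j$
are non-negative, and $\sum_jz_j\le\one$ coordinatewise. Moreover,
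$\|z_j\|=1$, since $z_j$ takes the value $1$ at $n_j+1$.

Choose $\delta>0$ such that $\|RM_B\|\le1/2$ whenever $\nu(B)<\delta$.
Then choose a partition $(A_i)$ of $A$ with $\sum_i\nu(A_i)<\delta$.
Set
\[ B_j=A_1\cup\dots\cup A_j,\qquad y_j=M_{\Gamma\setminus B_j}Tz_j. \]
All finite sums of distinct terms $y_j$ have norm at most one, and
$\|y_j(\gamma)\|\to0$ for every $\gamma\in\Gamma$. Hence $Ry_j\to0$ by
Lemma~\ref{lemPhillips}(i). On the other hand, $\nu(B_j)<\delta$, so
that
\[ \|z_j-Ry_j\|=\|RM_{B_j}Tz_j\|\le1/2. \]
This contradicts the fact that $\|z_j\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSums}{\normalfont(i)}]
Let $E=\ell_\infty(\Gamma,Z)$. By Sobczyk's theorem, there are
operators $\iota\colon c_0\to E$ and $\rho\colon E\to c_0$ with
$\rho\iota=I_{c_0}$. Since $|\B(c_0,Z)|=\mathfrak c\le|\Gamma|$, we
can list the whole closed unit ball of $\mathscr N$ as
$(G_\gamma)_{\gamma\in\Gamma}$, allowing repetitions. Define $T$ as in
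Lemma~\ref{lemNoInv}, and let $\LL$ be the left ideal of $\B(E)$
generated by $T\rho$ and $I_E-\iota\rho$. As $E$ is isomorphic to
$E\oplus E$, this left ideal is singly generated
\cite[Proposition~2.2]{dkkkl}.

The left ideal $\LL$ is proper. Indeed, an identity
$I_E=R_1T\rho+R_2(I_E-\iota\rho)$ would give $I_{c_0}=\rho R_1T$,
contrary to Lemma~\ref{lemNoInv}.

Next we show that $\LL$ contains the set
\[ \mathscr M=\{S\in\B(E):\pi_\gamma S\iota\in\mathscr N
   \text{ for each }\gamma\in\Gamma\}. \]
For $S\in\mathscr M$, there is a map $\theta\colon\Gamma\to\Gamma$
such that $\pi_\gamma S\iota=\|S\iota\|G_{\theta(\gamma)}$ for each
$\gamma$. Hence $S\iota=RT$, where $Ry=\|S\iota\|\,y\circ\theta$, and
so $S=RT\rho+S(I_E-\iota\rho)\in\LL$. In particular,
$\F(E)\subseteq\mathscr M\subseteq\LL$.

Finally, let $S\in\B(E)\setminus\LL$. Then $S\notin\mathscr M$, so for
some $\gamma$ the element $\zeta=(\pi_\gamma S\iota)^{**}\one$ lies in
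$Z^{**}\setminus Z$. By the Krein--\v{S}mulian theorem and the
separability of $Z$, the functional $\zeta$ is not weak$^*$
sequentially continuous on $Z^*$. After passing to a subsequence and
rescaling, we obtain a weak$^*$-null sequence $(z_k^*)$ with
$\zeta(z_k^*)=1$ for each $k$. The operator $U\colon Z\to c_0$ given
by $Uz=(z_k^*(z))_k$ satisfies $U^{**}\zeta=\one$. Therefore
\[ \bigl((I_E-\iota U\pi_\gamma S)\iota\bigr)^{**}\one
   =\iota^{**}(\one-U^{**}\zeta)=0, \]
so that $I_E-\iota U\pi_\gamma S\in\mathscr M\subseteq\LL$. Thus $\LL$
and $S$ together generate $\B(E)$. This proves that $\LL$ is maximal,
and it is not fixed because it contains $\F(E)$.
\end{proof}

For the second part, we recall the defining property of $\mathfrak p$.
Suppose that a family of fewer than $\mathfrak p$ subsets of a
countable set has all its finite intersections infinite. Then some
infinite set is contained, up to finitely many elements, in each
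member of the family. The last step of the proof below follows the
idea of \cite[Proposition~7.8]{dkkkl}.

\begin{proof}[Proof of Theorem~\ref{thmSums}{\normalfont(ii)}]
Assume that $\LL=\B(X,E)T$, where $X=E^n$, is a non-fixed, maximal
left ideal. Then $\LL$ is closed and contains $\F(E)$. If every
$\iota_\gamma\pi_\gamma$ belonged to $\LL$, then Lemma~\ref{lemOpen}
would give uniformly bounded operators $R_\gamma\colon X\to Z_\gamma$
with $R_\gamma T=\pi_\gamma$. These would combine to a left inverse of
$T$. Hence $\iota\pi\notin\LL$ for some pair
$(\iota,\pi)=(\iota_\gamma,\pi_\gamma)$, and necessarily
$Z_\gamma=c_0$. Put
\[ \LL_0=\{U\in\B(c_0):\iota U\pi\in\LL\}
        =\{U\in\B(c_0):U\pi\in\B(X,c_0)T\}. \]
This is a proper left ideal which contains $\F(c_0)$. It is also
maximal. For if $U\notin\LL_0$, then $I_E-S\iota U\pi\in\LL$ for some
$S\in\B(E)$, and multiplying on the left by $\iota\pi$ gives
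$I_{c_0}-(\pi S\iota)U\in\LL_0$.

Since $\LL$ is maximal and $\iota\pi\notin\LL$, we can write
$I_E=V\pi+WT$ with $V\in\B(c_0,E)$ and $W\in\B(X,E)$. Define
$G=(TV,\,I_{c_0}-\pi V)\colon c_0\to X\oplus c_0$. We claim that
\begin{equation}\label{eqLzero}
\LL_0=\B(X\oplus c_0,c_0)G.
\end{equation}
If $U\pi=RT$, then $U=RTV+U(I_{c_0}-\pi V)$, which gives one
inclusion. The other follows from the identities
\[ TV\pi=(I_X-TW)T\qquad\text{and}\qquad(I_{c_0}-\pi V)\pi=\pi WT. \]

The space $X\oplus c_0$ is again an $\ell_\infty$-sum of fewer than
$\mathfrak p$ copies of $c_0$ and $\C$. Let
$(G_\delta)_{\delta\in\Delta}$ be the coordinates of $G$, and let
$P_m$ be the $m^{\text{th}}$ basis projection on $c_0$. For a finite
set $\Phi\subseteq\Delta$, the operator
$G_\Phi=(G_\delta)_{\delta\in\Phi}$ is not bounded below on any of the
subspaces $\ker P_m$. Otherwise Sobczyk's theorem would give an
operator $U$ such that $UG_\Phi$ is the identity on $\ker P_m$. Then
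$I_{c_0}\in UG_\Phi+\F(c_0)\subseteq\LL_0$, which is false.

Let $D$ be the countable set of finitely supported vectors $z\in c_0$
with coordinates in $\mathbb Q+\mathrm i\mathbb Q$ and
$1\le\|z\|\le2$. By the previous paragraph, the sets
\[ \{z\in D:P_mz=0\text{ and }\|G_\delta z\|<1/m\}
\qquad(\delta\in\Delta,\ m\in\N) \]
have infinite finite intersections. There are fewer than $\mathfrak p$
of them, so some infinite subset of $D$ is almost contained in each.
From it we can select a sequence $(z_j)$ with pairwise disjoint
supports, and then $\|G_\delta z_j\|\to0$ for each $\delta$.

By \eqref{eqLzero} and Lemma~\ref{lemPhillips}(i), we have $Uz_j\to0$
for every $U\in\LL_0$. The proper left ideal
$\{U\in\B(c_0):Uz_{2j}\to0\}$ therefore contains $\LL_0$. It also
contains the coordinate projection onto the union of the supports of
the vectors $z_{2j+1}$, which does not belong to $\LL_0$. This
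contradicts the maximality of $\LL_0$.
\end{proof}

Our last result shows that, for lattices, the presence of $c_0$ in
Theorem~\ref{thmSums}(i) is exactly what makes the answer negative.

\begin{proposition}
Let $Z$ be a non-zero, separable Banach lattice with the bounded
approximation property, and suppose that $|\Gamma|\ge\mathfrak c$.
Then {\normalfont(Q)} has a positive answer for
$E=\ell_\infty(\Gamma,Z)$ if and only if $Z$ contains no copy
of~$c_0$.
\end{proposition}

\begin{proof}
One implication is Theorem~\ref{thmSums}(i). Conversely, if $Z$
contains no copy of $c_0$, then there is a projection $P$ of $Z^{**}$
onto $Z$ \cite[Theorem~1.c.4]{lt2}. Suppose that $\LL=\B(E^n,E)T$ is
closed and contains $\F(E)$. Lemma~\ref{lemLocal} gives uniformly
bounded operators $R_\gamma\colon E^n\to Z^{**}$ with
$R_\gamma T=\pi_\gamma$. Then $x\mapsto(PR_\gamma x)_{\gamma\in\Gamma}$
is a left inverse of $T$, so $\LL$ is not proper. Hence no
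finitely-generated, maximal left ideal contains $\F(E)$.
\end{proof}

\end{document}
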